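\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Semistable Higgs bundles with respect to big classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the semistable Higgs bundles with vanishing first and second Chern numbers on a compact K\"ahler manifold polarized by arbitrary big classes. They are exactly those which, after a modification, are successive extensions of Higgs bundles carrying flat metrics with negligible poles. In particular they are filtered by Hermitian flat Higgs bundles over the ample locus. Neither nefness nor a Zariski decomposition is assumed.
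\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n\ge2$, and let $(E,\bp_E,\phi)$ be a Higgs bundle of rank $r$ on it. A Hermitian metric $H$ determines the Hitchin--Simpson connection, which is the Chern connection plus $\phi+\phi^{*H}$. We write $F_H$ for its curvature. Fix a smooth closed real $(1,1)$-form $\sigma$. We call $H$ \emph{$\sigma$-flat} if $\frac{\sqrt{-1}}{2\pi}F_H=\sigma\,\Id$, and we put
\[
c_1^\sigma(E)=c_1(E)-r[\sigma],\qquad
\ch_2^\sigma(E)=\ch_2(E)-c_1(E)[\sigma]+\tfrac r2[\sigma]^2 .
\]
The main case is $\sigma=0$, that of Hermitian flat Higgs bundles. The twist lets us treat projective flatness at the same time.

Simpson \cite{S2} for projective manifolds, and Nie and Zhang \cite{NZ} for K\"ahler manifolds, proved that a Higgs bundle is $\omega$-semistable with $c_1\cdot[\omega]^{n-1}=\ch_2\cdot[\omega]^{n-2}=0$ exactly when it is a successive extension of Hermitian flat Higgs bundles. There are versions for some non-K\"ahler metrics \cite{PZZ,CW}, and for K\"ahler klt spaces polarized by K\"ahler forms \cite{ZZZ}.

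Less is known when the polarization is only big. Iwai, Jinnouchi and Zhang \cite{IJZ} proved the Bogomolov--Gieseker inequality for Higgs sheaves semistable with respect to a big class $\alpha$ on a Moishezon variety. The closest result to ours is due to Jinnouchi \cite[Theorem C]{Ji}. He showed that equality forces the Jordan--H\"older quotients to be projectively flat on the ample locus $\Amp(\alpha)$. He assumes that $\phi=0$, and that either $\alpha$ is nef, or the variety is Moishezon and $\alpha$ has a Zariski decomposition on a modification. On manifolds we remove all these assumptions, allow $n-1$ different classes, and obtain a condition that is sufficient as well as necessary.

Let $\alpha_1,\dots,\alpha_{n-1}\in H^{1,1}(X,\mathbb R)$ be big classes. Using the positive product of \cite{BEGZ}, set
\[
\gamma=\langle\alpha_1\cdots\alpha_{n-1}\rangle,\qquad
\Omega=\langle\alpha_1\cdots\alpha_{n-2}\rangle,\qquad
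W=\bigcap_{i\le n-2}\Amp(\alpha_i).
\]
For $n=2$ this means $\Omega=1$ and $W=X$. A \emph{modification} is a bimeromorphic holomorphic map from a compact K\"ahler manifold. We omit pull-backs from the notation. On a modification, $\gamma$ and $\Omega$ denote the positive products of the pulled-back classes. These are compatible with push-forward, so intersection numbers with them can be computed on any higher modification.

We call $E$ \emph{semistable} if, on every modification, every Higgs subbundle $S\subset E$ with $0<\rk S<r$ satisfies
\[
c_1(S)\cdot\gamma/\rk S\le c_1(E)\cdot\gamma/r ,
\]
and \emph{stable} if the inequality is always strict. A saturated subsheaf becomes a subbundle on a modification. So this is the usual notion, defined by subsheaves on $X$, whenever $\gamma\cdot D=0$ for all exceptional divisors $D$. That holds if the $\alpha_i$ are nef. It also holds if they are all equal to one big class $\alpha$. Indeed, $\operatorname{vol}(\alpha+tD)$ is constant for $t\ge0$, and its derivative at $0$ is $n\gamma\cdot D$ by Witt Nystr\"om \cite{WN} in the projective case and Tosatti \cite{To} in general. Our proofs do not use these two results.

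Let $K$ be a smooth metric on $E$, and $H$ a metric defined outside a proper analytic subset $Z$. Put
\[
u_H=\log\big(\tr K^{-1}H+\tr H^{-1}K\big)>0 .
\]
For an $\mathbb R$-divisor $B=\sum b_lB_l$ write $|s_B|^2=\prod|s_{B_l}|^{2b_l}$, using smooth metrics on the $\mathcal O(B_l)$. We say that $H$ has \emph{negligible poles} if for every $\epsilon>0$ there are a modification, isomorphic over $X\setminus Z$, and an effective $\mathbb R$-divisor $B$ on it, lying over $Z$, such that
\[
u_H+\log|s_B|^2\ \text{ is bounded above},\qquad B\cdot[\omega]\cdot\Omega<\epsilon .
\]
This does not depend on $K$ or $\omega$, and it persists when $Z$ is enlarged.

\begin{thm}\label{main}
Let $\alpha_1,\dots,\alpha_{n-1}$ be big classes on a compact K\"ahler manifold $X$, and let $(E,\bp_E,\phi)$ be a Higgs bundle on $X$. The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is semistable, $c_1^\sigma(E)\cdot\gamma=0$ and $\ch_2^\sigma(E)\cdot\Omega=0$.
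\item[(b)] On some modification of $X$, $E$ has a filtration by Higgs subbundles whose quotients carry $\sigma$-flat metrics with negligible poles.
\end{enumerate}
If they hold, then $E|_W$ has a filtration by Higgs subbundles whose quotients carry $\sigma$-flat metrics that are smooth on all of $W$.
\end{thm}

Condition (b) does not involve $\alpha_{n-1}$, so (a) is independent of that class. If $\alpha_1,\dots,\alpha_{n-2}$ are K\"ahler then $W=X$, and the theorem of Nie and Zhang is a special case.

\begin{cor}\label{BG}
A semistable Higgs bundle satisfies
\[
\big(2rc_2(E)-(r-1)c_1(E)^2\big)\cdot\Omega\ge0 .
\]
Equality holds if and only if (b) holds with $\sigma\in c_1(E)/r$. In that case $E|_W$ is a successive extension of projectively flat Hermitian Higgs bundles.
\end{cor}

\begin{cor}\label{nef}
Suppose that the $\alpha_i$ are nef and big.
\begin{enumerate}
\item Condition (b) is equivalent to the following. On some modification there are a divisor $N\ge0$ with $[N]\alpha_1\cdots\alpha_{n-2}=0$ in cohomology, and a filtration of $E$ by Higgs subbundles, whose quotients carry $\sigma$-flat metrics $H$ outside $N$ with $u_H\le C-C\log|s_N|^2$.
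\item A reflexive Higgs sheaf satisfying (a), with the usual notion of semistability, is locally free on $W$ and has there a filtration as in Theorem \ref{main}.
\end{enumerate}
\end{cor}

Three examples with $\sigma=0$ and $\phi=0$ show the limits of the theorem. First, let $X$ be the blow-up of $\mathbb P^n$ at a point, $D$ the exceptional divisor, and every $\alpha_i$ the hyperplane class. If $n\ge3$, then $\mathcal O(D)$ satisfies (a). It is flat on no open set larger than $W=X\setminus D$, since $\log|s_D|^2$ would be pluriharmonic on $W$ and hence constant. Second, if $n=2$, then $\mathcal O(D)$ is flat on $X\setminus D$ but violates (a). So a condition on the poles is needed. Third, take $X=\mathbb P^1\times\mathbb P^1$, $L=\mathcal O(1,0)$ and $\alpha_1=c_1(L)$. Then $L\oplus L^{-1}$ satisfies (a) but has no filtration with flat quotients. So ``big'' cannot be replaced by ``nef and nonzero''. We do not treat the orbifold Chern classes of \cite{IJZ,ZZZ}, and we do not construct a flat connection on $E|_W$ itself.

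Several ideas come from earlier work. As in \cite{IJZ}, we approximate big classes by K\"ahler classes on modifications. Metrics with poles along the non-K\"ahler locus appear in \cite{Ji}. Degeneration is excluded by the weakly holomorphic projections of \cite{UY,S1}, with a truncation estimate in the style of \cite{BG}. The reduction to stable pieces follows \cite{DPS,NZ}. The approximating K\"ahler forms used here are eventually constant on each compact subset of the ample locus. Because of this we need no Monge--Amp\`ere equation and no uniform Sobolev inequality.

Section 2 contains the approximation, the study of the poles of flat metrics, and the main part of (b)$\Rightarrow$(a). Section 3 proves Theorem \ref{main} and its corollaries.

\section{Preliminaries}

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bp$. Let $Z$ be a proper analytic subset containing the non-K\"ahler loci $X\setminus\Amp(\alpha_i)$ of the classes under consideration, and let $U=X\setminus Z$. A \emph{$Z$-modification} is a modification that is an isomorphism over $U$. Fix a quasi-psh function $\rho\le0$, smooth on $U$, with the singularities of the ideal of $Z$ \cite[Lemma 2.1]{DP}. On a log resolution of that ideal, $dd^c\rho|_U$ extends to a smooth form. Near $Z$, the functions $-\rho$ and $-\log d$ are comparable, where $d=\operatorname{dist}(\cdot,Z)$. If $Z$ is empty, take $\rho=0$ and $d=1$.

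We use Demailly's regularization \cite[Proposition 3.7]{D1} in the following form. Let $v$ be quasi-psh with $a+dd^cv\ge0$, where $a$ is a smooth form. Then there are quasi-psh functions $v_m$ with analytic singularities and numbers $\epsilon_m\to0$ such that $a+dd^cv_m\ge-\epsilon_m\omega$ and, in a fixed atlas and for all small $s>0$,
\begin{equation}\label{dem}
v(x)\le v_m(x)\le\sup_{|y-x|<s}v(y)+C\big(|\log s|/m+s+\epsilon_m\big).
\end{equation}

\begin{prop}\label{approx}
Let $\alpha_1,\dots,\alpha_p$ be big, with non-K\"ahler loci in $Z$. There are $Z$-modifications $X_j$, K\"ahler forms $\omega_{i,j}$ on $X_j$, K\"ahler forms $\omega_{i,\infty}$ on $U$, and a compact exhaustion $L_j$ of $U$ with the following properties. For $I\subset\{1,\dots,p\}$ put $\omega_{I,j}=\bigwedge_{i\in I}\omega_{i,j}$.
\begin{enumerate}
\item $\omega_{i,j}=\omega_{i,\infty}$ on $L_j$, and $\int_{U\setminus L_j}\omega_{I,j}\wedge\omega^{n-|I|}\le1/j$.
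\item On $U$, $\omega_{i,\infty}-\omega_{i,j}$ is $dd^c$ of a smooth function tending to $+\infty$ at $Z$.
\item For every smooth closed form $\xi$ of complementary degree on any modification, $\int\xi\wedge\omega_{I,j}\to[\xi]\cdot\langle\prod_{i\in I}\alpha_i\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a_i\in\alpha_i$ be smooth, and let $V_i\le0$ be an $a_i$-psh function with minimal singularities. By \cite[Theorem 3.17]{Bo} there is a K\"ahler current $a_i+dd^c\psi_i$ with analytic singularities contained in $Z$. Then $\psi_i\ge C\rho-C$, and $\psi_i+c\rho$ is $a_i$-psh for some $c>0$.

Let $\delta>0$, and let $V_{i,m}\ge V_i$ be the regularizations of $V_i$. Choose $s>0$ small, then $m$ large, then $\delta'>0$ small. The function $(1-s)V_{i,m}+s\psi_i+\delta'\rho$ is then the potential of a K\"ahler current with analytic singularities in $Z$. Take a log resolution, common to all $i$, by blow-ups over $Z$. On it, this current is a divisor plus a current $\ge c'\omega$ with locally bounded potentials. The class of the latter becomes K\"ahler after we subtract an arbitrarily small effective exceptional divisor. Choosing a K\"ahler form in that class, we obtain an $a_i$-psh function $g_i$ such that $(a_i+dd^cg_i)|_U$ extends to a K\"ahler form on the resolution and
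\begin{equation}\label{sandwich}
V_i+\delta\rho-C\le g_i\le V_i+\delta'\rho+C .
\end{equation}
Do this for a sequence $\delta_j\to0$ with $\delta_{j+1}<\delta_j'$. We get $X_j$ and $g_{i,j}$, with $g_{i,j+1}-g_{i,j}\to+\infty$ at $Z$.

Put $f_{i,1}=g_{i,1}$. Suppose that $f_{i,j}$ has been constructed and that $f_{i,j}-g_{i,j}$ is constant near $Z$. Then $\omega_{i,j}=a_i+dd^cf_{i,j}$ is a K\"ahler form on $X_j$. Choose $L_j$ so large that the inequalities in (1) hold. Let $f_{i,j+1}$ be the regularized maximum of $f_{i,j}$ and $g_{i,j+1}-C_j$, with $C_j$ so large that $f_{i,j+1}=f_{i,j}$ on $L_j$. The $f_{i,j}$ increase to a smooth function $f_{i,\infty}$ on $U$, and $\omega_{i,\infty}=a_i+dd^cf_{i,\infty}$ satisfies (1) and (2).

By \eqref{sandwich}, $f_{i,j}$ is less singular than $(1-\delta_j/c)V_i+(\delta_j/c)(\psi_i+c\rho)$, and it is more singular than $V_i$. This remains true on any modification, where $V_i$ still has minimal singularities \cite[Proposition 1.12]{BEGZ}. Less singular currents have larger non-pluripolar products, in the pseudo-effective order on cohomology \cite[Theorem 1.16]{BEGZ}. So the class of the trivial extension of $\omega_{I,j}|_U$ lies between $(1-\delta_j/c)^{|I|}\langle\prod\alpha_i\rangle$ and $\langle\prod\alpha_i\rangle$. This gives (3).
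\end{proof}

For $j\le\infty$ we write $\Omega_j=\omega_{1,j}\wedge\dots\wedge\omega_{n-2,j}$ and $\gamma_j=\Omega_j\wedge\omega_{n-1,j}$. A closed positive $(n-1,n-1)$-current $T$ on $U$ has \emph{finite mass} if $\int_U\beta\wedge T<\infty$ for every K\"ahler form $\beta$ on every $Z$-modification.

\begin{prop}\label{comp}
\begin{enumerate}
\item If $T$ is a closed positive current on $U$ of bidimension $(|I|,|I|)$, then
\[
\int_UT\wedge\omega_{I,j}\le\int_UT\wedge\omega_{I,\infty}=\lim_{l\to\infty}\int_UT\wedge\omega_{I,l}.
\]
\item Let $T$ have finite mass. Let $v,w\in C^\infty(U)$ satisfy $dd^cv,\,dd^cw\ge-\beta$ for a K\"ahler form $\beta$ on a $Z$-modification. If $w\le v+C$, then $\int_Udd^cw\wedge T\le\int_Udd^cv\wedge T$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T'$ be closed and positive of bidimension $(1,1)$ on $U$, and let $b$ be a smooth closed $(1,1)$-form on $U$. Suppose that $b+dd^cv\ge0$, $b+dd^cw\ge0$ and $w-v\to-\infty$ at $Z$. The regularized maximum of $w$ and $v-M$ equals $v-M$ outside a compact set. It equals $w$ on any given compact set once $M$ is large. Stokes' theorem therefore gives
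\[
\int_U(b+dd^cw)\wedge T'\le\int_U(b+dd^cv)\wedge T' .
\]
Applying this to one factor at a time gives the inequality in (1). The limit then follows from Proposition \ref{approx}(1). For (2), apply it to $w+\delta\rho$ and $v$, with $b$ a large K\"ahler form on a $Z$-modification, and let $\delta\to0$.
\end{proof}

In particular $\gamma_\infty$ and $\beta\wedge\Omega_\infty$ have finite mass. Moreover, if $\xi,\xi'$ are smooth closed $(1,1)$-forms on $Z$-modifications, then $\int_U\xi\wedge\xi'\wedge\Omega_\infty=[\xi]\cdot[\xi']\cdot\Omega$.

A \emph{degree} will mean one of the linear forms $\xi\mapsto\xi\cdot\gamma$ or $\xi\mapsto\xi\cdot[\beta]\cdot\Omega$, where $\beta$ is a K\"ahler form on a modification. A degree is defined on the real $(1,1)$-classes of all modifications. By Proposition \ref{approx}(3), degrees are nonnegative on pseudo-effective classes. Likewise $\xi\cdot\xi'\cdot\Omega\ge0$ if $\xi$ is pseudo-effective and $\xi'$ is nef.

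\begin{prop}\label{hodge}
For any two degrees $\ell,\ell'$ there is $C>0$ such that, for every real $(1,1)$-class $\xi$ on every modification,
\[
\xi^2\cdot\Omega+C^{-1}\ell'(\xi)^2\le C\,\ell(\xi)^2 .
\]
\end{prop}

\begin{proof}
On a common modification, the form $(x,y)_j=x\cdot y\cdot[\Omega_j]$ has at most one positive eigenvalue, by the mixed Hodge index theorem \cite{DN}. We have $\ell=\lim(\cdot,x_j)_j$ and $\ell'=\lim(\cdot,y_j)_j$, where each of $x_j,y_j$ is $[\omega_{n-1,j}]$ or a fixed class $[\beta]$. By Proposition \ref{approx}(1), $(x_j,x_j)_j\ge c>0$. Also
\[
d_j=(\xi,x_j)_j^2/(x_j,x_j)_j-(\xi,\xi)_j\ge0 ,
\]
which settles the case $\ell=\ell'$. Otherwise $(x_j,y_j)_j$ is bounded, by Proposition \ref{approx}(3). Since $(y_j,y_j)_j\ge0$, the Cauchy--Schwarz inequality on $x_j^\perp$ gives $(\xi,y_j)_j^2\le C(\xi,x_j)_j^2+Cd_j$. Let $j\to\infty$.
\end{proof}

We next recall some local formulas; compare \cite[\S3]{S1} and \cite[(2.1)]{NZ}. Put
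\[
D''=\bp_E+\phi,\qquad D'_K=\partial_K+\phi^{*K},\qquad R_H=\tfrac{\sqrt{-1}}{2\pi}F_H-\sigma\Id ,
\]
and let $\Theta_H$ be the $(1,1)$-part of $R_H$. For an endomorphism-valued $1$-form $A$, define the semipositive $(1,1)$-form
\[
q(A)=\tfrac{\sqrt{-1}}{2\pi}\tr\big(A^{1,0}\wedge(A^{1,0})^*+(A^{0,1})^*\wedge A^{0,1}\big),
\]
with adjoints taken for $K$. If $k=K^{-1}H$, then
\begin{align}
F_H&=F_K+D''(k^{-1}D'_Kk),\label{change}\\
dd^c\tr k&=\tr\big(k(\Theta_K-\Theta_H)\big)+q\big((D''k)k^{-1/2}\big),\label{trace}\\
dd^c\log\tr k&\ge\tr\big(k(\Theta_K-\Theta_H)\big)/\tr k .\label{logtrace}
\end{align}
The second formula follows from the first on multiplying by $k$ and taking traces. The third then follows by Cauchy--Schwarz. In particular $dd^cu_H\ge-C\omega$ if $H$ is $\sigma$-flat.

Let $S$ be a Higgs subbundle with $K$-orthogonal projection $\pi$. The Gauss--Codazzi equation says that $R_{K|S}-\pi R_K\pi$ is quadratic in the components of $D''\pi$ and their adjoints. It gives
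\begin{align}
c_S:=\tr\Theta_{K|S}&=\tr(\pi\Theta_K)-q(D''\pi),\label{cw}\\
|R_{K|S}-\pi R_K\pi|_{K,\beta}&\le C(n,r)\label{gc}
\end{align}
for every Hermitian form $\beta>0$ with $\beta\ge q(D''\pi)$. The form $c_S$ represents $c_1^\sigma(S)$. For a saturated Higgs subsheaf $S$, $c_S$ is defined outside a set of codimension two and computes the degree in the same way.

\begin{prop}\label{reg}
\begin{enumerate}
\item Suppose that $k^{\pm1}$ are locally bounded, $k\in W^{1,2}_\loc$, and $\Theta_H=0$ holds weakly in the sense of \eqref{change}. Then $H$ is smooth.
\item A $\sigma$-flat metric $H$ on $E|_U$ extends smoothly across every point of $Z$ near which $u_H$ is bounded. If $u_H\le C-C\log d$, then $|du_H|\le Cd^{-M}$ for some $M$.
\item A Higgs bundle with a $\sigma$-flat metric, given outside an analytic set $\Sigma$ of codimension $\ge2$ in a complex manifold, extends uniquely as such across $\Sigma$.
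\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $A=k^{-1}\partial_Kk$. The equation expresses $\bp A$ as a smooth function of the base point and of $k$. It is an elliptic equation for each coefficient of the $(1,0)$-form $A$. So $A\in W^{1,p}_\loc$ for all $p$, and we can bootstrap.

(2) Near such a point, $\tr k$ is bounded and quasi-psh, so its Laplacian has finite mass. By \eqref{trace}, $A\in L^2$. Thus $k\in W^{1,2}$ across $Z$. The $\bp$-equation for $A$ also holds across $Z$ \cite[VIII, Lemma 7.3]{D2}, and (1) applies.

For the second assertion, work on the ball of radius $d(x)/2$ about $x$. There $k^{\pm1}$ and $\bp A$ are bounded by a power of $1/d(x)$. Integrating \eqref{trace} against a cutoff gives a bound of the same kind for the $L^2$ norm of $A$ on the ball of half that radius. The interior estimate for $\bp$ then bounds $|A(x)|$, and hence $|du_H(x)|$.

(3) Uniqueness follows from Hartogs' theorem, so we work on a ball $\mathbb B$. After a conformal change, $\sigma=0$. Write $\phi=\sum\phi_adz^a$. Each nonzero $\phi_a$ spans a Higgs subsheaf of the Hermitian flat endomorphism bundle. By \eqref{cw}, $\log|\phi_a|_H^2$ is psh, hence locally bounded above near $\Sigma$. Since $\mathbb B\setminus\Sigma$ is simply connected, the Hitchin--Simpson connection has a parallel frame. In this frame,
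\[
H^{-1}dH=-2(\phi+\phi^{*H}),\qquad\bp\phi=[\phi^{*H},\phi].
\]
By the first equation, $H$ is a locally Lipschitz map to the complete symmetric space of positive Hermitian matrices, so it extends across $\Sigma$. The second equation then holds across $\Sigma$, and the bootstrap in (1) shows that $H$ is smooth. The operator $\bp-\phi^{*H}$, the field $\phi$ and the metric $H$ give the extension.
\end{proof}

Let $Z_l$ denote the components of $Z$ of codimension one.

\begin{prop}\label{poles}
A $\sigma$-flat metric $H$ on $E|_U$ has negligible poles if and only if $u=u_H$ satisfies
\begin{equation}\label{flux}
\int_Udd^cu\wedge\omega\wedge\Omega_\infty\le0 .
\end{equation}
In that case there are numbers $b_l\ge0$, and effective $\mathbb R$-divisors $B_m$ lying over $Z$ on $Z$-modifications $Y_m$, such that:
\begin{enumerate}
\item $u\le C-\sum b_l\log|s_{Z_l}|^2$; in particular $H$ extends smoothly to the complement of $\bigcup_{b_l>0}Z_l$;
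\item $u\le C_m-\log|s_{B_m}|^2$, and the strict transform of $Z_l$ has coefficient $b_l$ in $B_m$;
\item $\ell(B_m)\to0$ for every degree $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
If $u\le C-\log|s_B|^2$, then the integral in \eqref{flux} is at most $B\cdot[\omega]\cdot\Omega$, by Proposition \ref{comp}(2). So negligible poles imply \eqref{flux}. It remains to deduce (1)--(3) from \eqref{flux}.

Put $T=C\omega+dd^cu\ge0$. By Proposition \ref{comp}(1), $\int_UT\wedge\omega\wedge\Omega_1<\infty$. Since $\omega_{i,1}\ge c\,\omega$, we get $\int_UT\wedge\omega^{n-1}<\infty$. By the Skoda--El Mir theorem, the trivial extension $\widetilde T$ is closed. Locally write $\widetilde T-C\omega=dd^cg$ with $g$ quasi-psh. Then $g-u$ is pluriharmonic off $Z$ and bounded above. It extends as a psh function whose $dd^c$ is supported on $Z$. Hence
\[
dd^cu=\widetilde T-C\omega-[B]\quad\text{on }X,\qquad B=\sum b_lZ_l,\quad b_l\ge0 .
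\]
Thus $v=u+\log|s_B|^2$ is quasi-psh on $X$, with zero generic Lelong number along each $Z_l$. With Proposition \ref{reg}(2), this gives (1).

Proposition \ref{reg}(2) also gives $|dv|\le Cd^{-M}$, with $M\ge1$. Taking $s=c\,d(x)^M$ in \eqref{dem}, with $c$ small, we find
\[
v\le v_m\le v-\frac{C_0}{m}\rho+C\quad\text{on }U,
\]
with $C_0$ independent of $m$. The poles of $v_m$ lie in $Z$. On a log resolution $Y_m$ we have $v_m=\log|s_{G_m}|^2+O(1)$, for an effective $\mathbb R$-divisor $G_m$. Put $B_m=B-G_m$ on $Y_m$. Since $v_m\ge v\ge\log|s_B|^2$, the divisor $B_m$ is effective, and $G_m$ contains no strict transform of a $Z_l$. Moreover
\[
-\log|s_{B_m}|^2+\frac{C_0}m\rho-C_m\le u\le-\log|s_{B_m}|^2+C_m .
\]
This proves (2). The left inequality, Proposition \ref{comp}(2) and \eqref{flux} give $0\le B_m\cdot[\omega]\cdot\Omega\le C/m$.

Since $dd^cv_m\ge-C\omega$, the class $C[\omega]-G_m$ is nef. Hence $C'[\omega]+B_m$ is nef, with $C'$ independent of $m$. Intersecting it with the effective divisor $B_m$ gives
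\[
B_m^2\cdot\Omega\ge-C'B_m\cdot[\omega]\cdot\Omega\ge-C''/m .
\]
Now (3) follows from Proposition \ref{hodge}.
\end{proof}

\begin{prop}\label{suff}
If $E$ carries a $\sigma$-flat metric $H$ with negligible poles, then $E$ is semistable and $c_1^\sigma(E)\cdot\gamma=\ch_2^\sigma(E)\cdot\Omega=0$.
\end{prop}

\begin{proof}
Enlarge $Z$ to contain the non-K\"ahler loci, and let $u$ and $B_m$ be as in Proposition \ref{poles}.

Let $S$ be a Higgs subbundle of rank $p$ on a modification, and put $w=\log(\det H|_S/\det K|_S)$. Then $|w|\le pu$. Formula \eqref{cw}, applied to $H$, gives $dd^cw\ge c_S$ away from $Z$. The function $w+p\log|s_{B_m}|^2$ is bounded above, so it extends as a quasi-psh function to a common modification. It follows that $pB_m-c_1^\sigma(S)$ is pseudo-effective. Hence $c_1^\sigma(S)\cdot\gamma\le pB_m\cdot\gamma\to0$. For $S=E$ we have $dd^cw=c_E$, and the argument also applies to $-w$. So $c_1^\sigma(E)\cdot\gamma=0$, and $E$ is semistable.

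To compute $\ch_2^\sigma$, we first record a mass formula. Let $w\in C^\infty(U)$ satisfy $|w|\le Cu$ and $T=C_1\omega+dd^cw\ge0$. We claim that, for every smooth closed $(1,1)$-form $\beta$ on a $Z$-modification,
\begin{equation}\label{mass}
\int_U\beta\wedge T\wedge\Omega_\infty=C_1[\beta]\cdot[\omega]\cdot\Omega,\qquad
\int_UT^2\wedge\Omega_\infty=C_1^2[\omega]^2\cdot\Omega .
\end{equation}
Let $\theta_m$ be the smooth form on $Y_m$ that equals $-dd^c\log|s_{B_m}|^2$ on $U$. For $T'$ of finite mass, Proposition \ref{comp}(2) gives
\[
\Big|\int_Udd^cw\wedge T'\Big|\le C\int_U\theta_m\wedge T' .
\]
Take $T'=\beta\wedge\Omega_\infty$ with $\beta$ K\"ahler. The right side tends to $0$ by Proposition \ref{poles}(3), and the first identity follows by linearity. That identity shows that $T'=T\wedge\Omega_\infty$ has finite mass, and that $\int_U\theta_m\wedge T'=C_1B_m\cdot[\omega]\cdot\Omega\to0$. This gives the second identity.

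For $\tau\in\mathbb R$, let $H_\tau=K+e^\tau H$. This is the metric induced on the diagonal Higgs subbundle of $(E,K)\oplus(E,e^\tau H)$. Let $\pi_\tau$ be the projection onto the diagonal, and let $w_\tau=\log\det(1+e^\tau k)$. We have $\tr\Theta_{H_\tau}=\tr\Theta_K-dd^cw_\tau$. So by \eqref{cw} there is $C_1$, independent of $\tau$, with
\[
T_\tau:=C_1\omega+dd^cw_\tau\ge\omega+q(D''\pi_\tau).
\]
By \eqref{gc}, $R_\tau=R_{H_\tau}$ is uniformly bounded with respect to $H_\tau$ and $T_\tau$. Hence
\begin{equation}\label{dom}
|\tr(R_\tau\wedge R_\tau)\wedge\Omega_\infty|\le C\,T_\tau^2\wedge\Omega_\infty .
\end{equation}
By \eqref{mass}, $J(\tau)=\int_U\tr(R_\tau\wedge R_\tau)\wedge\Omega_\infty$ is well defined.

We show that $J$ is constant. Put $b=H_\tau^{-1}\partial_\tau H_\tau$, so that $0\le b\le1$. By \eqref{change} and the Bianchi identity,
\[
\partial_\tau\tr(R_\tau\wedge R_\tau)\wedge\Omega_\infty=-2\,dd^c\tr(b\Theta_{H_\tau})\wedge\Omega_\infty,
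\qquad\pm\tr(b\Theta_{H_\tau})\le CT_\tau .
\]
Let $\chi_M=\chi(\rho/M)$, where $\chi$ is a cutoff equal to $1$ on $[-1,0]$ and to $0$ on $(-\infty,-2]$. Choose a K\"ahler form $\beta\ge\pm dd^c\rho$ on a $Z$-modification. Choose a smooth convex function $g$, constant near $-\infty$, with $0\le g'\le1$ and with $g''>0$ on $[-2,-1]$. Then $\beta_M=\beta+dd^c(Mg(\rho/M))$ is semipositive, and
\[
\pm dd^c\chi_M\le\frac CM(\beta+\beta_M).
\]
By Stokes' theorem and \eqref{mass}, $\int_U\beta_M\wedge T_\tau\wedge\Omega_\infty=C_1[\beta]\cdot[\omega]\cdot\Omega$. Integrating by parts, we see that the $\tau$-derivative of $\int\chi_M\tr(R_\tau\wedge R_\tau)\wedge\Omega_\infty$ is $O(1/M)$, uniformly in $\tau$. Letting $M\to\infty$ proves that $J$ is constant.

As $\tau\to-\infty$, we have $R_\tau\to R_K$ and $T_\tau\to C_1\omega$ pointwise. As $\tau\to+\infty$, we have $R_\tau\to0$ and $T_\tau\to C_1\omega+dd^c\log\det k$. By \eqref{mass}, the majorants in \eqref{dom} and their two limits all have the same integral. The generalized dominated convergence theorem gives $\int_U\tr(R_K\wedge R_K)\wedge\Omega_\infty=0$. By Proposition \ref{approx}(1) and (3), this integral equals $2\ch_2^\sigma(E)\cdot\Omega$.
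\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (b). By Proposition \ref{suff}, each quotient satisfies (a), and the Chern numbers are additive. A Higgs subbundle $S$ inherits a filtration whose graded pieces inject into the quotients. On a further modification, these pieces and their saturations become vector bundles. Saturation does not decrease the degree, so $c_1^\sigma(S)\cdot\gamma\le0$. This proves (a).

We prove the converse and the last assertion in five steps. In Steps 1--3, $E$ is stable with $c_1^\sigma(E)\cdot\gamma=0$, and $Z$ is the union of the non-K\"ahler loci. For $t\in[0,1]$ and $j\le\infty$, put
\[
\eta_j=\omega_{n-1,j}+t\omega,\qquad\Gamma_j=\Omega_j\wedge\eta_j=\gamma_j+t\,\omega\wedge\Omega_j .
\]

\medskip
\noindent\textbf{Step 1.} \emph{There are $t,\delta>0$ such that, for all large $j$ and all saturated Higgs subsheaves $S\subset E$ on $X_j$ with $0<\rk S<r$,}
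\begin{equation}\label{gap}
\int c_S\wedge\Gamma_j\le-\delta<\int c_E\wedge\Gamma_j .
\end{equation}

Consider pairs $(P,A)$ on $U$, where $P\in W^{1,2}_\loc$ is a $K$-self-adjoint endomorphism with $0\le P\le1$, $A\in L^2_\loc$ is an endomorphism-valued $1$-form, and
\[
D''P=P^{1/2}A(1-P)^{1/2}.
\]
Set $e_j(P,A)=\int_U(\tr(P\Theta_K)-q(A))\wedge\Gamma_j$. The following two facts hold for each fixed $t$.

\smallskip
(I) \emph{Suppose that $\liminf e_j(P_j,A_j)\ge0$, or that $e_\infty(P_j,A_j)\ge0$ for all $j$. Then $P_j$ is bounded in $W^{1,2}_\loc$, and a subsequence converges almost everywhere to some $P$ belonging to a pair with $e_\infty(P,A)\ge0$.}

Indeed, $\pm\tr(P_j\Theta_K)\le C\omega$, and $\Gamma_j=\Gamma_\infty$ on $L_j$. So $A_j$ is bounded in $L^2_\loc$, and the self-adjoint $P_j$ are bounded in $W^{1,2}_\loc$. Pass to a subsequence with $P_j\to P$ almost everywhere and $A_j\rightharpoonup A$. Then $(P,A)$ is a pair. The integral of $\tr(P_j\Theta_K)$ converges, by Proposition \ref{approx}(1) and dominated convergence. The integral of $q(A_j)$ is lower semicontinuous. This proves (I).

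\smallskip
(II) \emph{Suppose that $e_\infty(P,A)\ge0$ and that $P$ is a projection other than $0$ and $1$. Then there is a saturated Higgs subsheaf $S\subset E$ on $X$ with $0<\rk S<r$ and $\lim_j\int c_S\wedge\Gamma_j\ge0$.}

Here $\tr P$ is integer-valued and in $W^{1,2}_\loc$, hence constant. Also $(1-P)D''P=0$ and $q(D''P)\le q(A)$. By the local regularity theorem of Uhlenbeck and Yau \cite{UY,Po}, a $W^{1,2}$ orthogonal projection with $(1-P)\bp P=0$ is the projection onto a saturated coherent subsheaf. We obtain a Higgs subsheaf $S$ on $U$. For $C$ large, $T=C\omega-c_S\ge q(D''P)$ is a closed positive current on $U$. By Proposition \ref{comp}(1),
\[
\int_UT\wedge\Gamma_j\le\int_UT\wedge\Gamma_\infty\le C\int_U\omega\wedge\Gamma_\infty .
\]
Taking $j=1$ shows that $P\in W^{1,2}(X)$, so $S$ extends to $X$ by the same theorem. Letting $j\to\infty$ gives the inequality in (II).

\smallskip
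Now take $t=0$. Suppose that there were proper subsheaves $S_j$ on a subsequence of the $X_j$ with $\liminf\int c_{S_j}\wedge\gamma_j\ge0$. Their projections $\pi_j$ give pairs $(\pi_j,D''\pi_j)$. By (I) and (II) we would get $S$ with $\lim\int c_S\wedge\gamma_j\ge0$. On a modification where $S$ is a subbundle, this limit is $c_1^\sigma(S)\cdot\gamma$, contradicting stability. So there is $\delta>0$ with $\int c_S\wedge\gamma_j\le-2\delta$ for all large $j$ and all $S$. Finally, $c_S\le C\omega$, the numbers $\int\omega^2\wedge\Omega_j$ are bounded, and $\int c_E\wedge\gamma_j\to0$. Hence \eqref{gap} holds for small $t>0$. Fix such a $t$.

\medskip
\noindent\textbf{Step 2.} \emph{We have $\ch_2^\sigma(E)\cdot\Omega\le0$. If equality holds, there are metrics on the $X_j$ whose curvature $R$ tends to zero in $L^2_\loc(U)$.}

The closed strictly positive form $\Gamma_j$ is the $(n-1)$-th power of a Hermitian metric on $X_j$ \cite{Mi}. This metric is Gauduchon, and by \eqref{gap} $E$ is stable for it. A stable Higgs bundle on a compact Gauduchon manifold has a Hermitian--Einstein metric \cite{LT,Ja}. After a conformal change we get $H_j$ with
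\[
\Theta_{H_j}\wedge\Gamma_j=\lambda_j\,\eta_j\wedge\Gamma_j\,\Id,\qquad
r\lambda_j\int\eta_j\wedge\Gamma_j=\int c_E\wedge\Gamma_j .
\]

Consider endomorphism-valued $2$-forms $R$ such that $R^{1,1}$ is $H_j$-self-adjoint, $R^{1,1}\wedge\Gamma_j=0$ and $R^{0,2}=-(R^{2,0})^*$. By the pointwise mixed Hodge--Riemann relations \cite{Ti}, the quadratic form $-\tr(R\wedge R)\wedge\Omega_j$ is positive definite on them. Apply this to the trace-free part of $R_{H_j}$ and let $j\to\infty$. Together with Proposition \ref{hodge}, we get
\[
2r\ch_2^\sigma(E)\cdot\Omega\le c_1^\sigma(E)^2\cdot\Omega\le0 .
\]

Assume, until the end of Step 3, that $\ch_2^\sigma(E)\cdot\Omega=0$. Then $c_1^\sigma(E)^2\cdot\Omega=0$, and Proposition \ref{hodge} gives $c_1^\sigma(E)\cdot[\omega]\cdot\Omega=0$. So $\lambda_j\int\eta_j\wedge\Gamma_j\to0$. Since $\int\eta_j\wedge\Gamma_j\ge c>0$, also $\lambda_j\to0$. For $R_j=R_{H_j}-\lambda_j\eta_j\Id$ we obtain
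\[
-\int\tr(R_j\wedge R_j)\wedge\Omega_j=r\lambda_j^2\int\eta_j\wedge\Gamma_j-2\ch_2^\sigma(E)\cdot[\Omega_j]\longrightarrow0 .
\]
On a compact subset of $U$, the forms $\Omega_j$ and $\eta_j$ are eventually independent of $j$. Hence
\begin{equation}\label{small}
|R_{H_j}|_{H_j}\to0\quad\text{in }L^2_\loc(U).
\end{equation}

\medskip
\noindent\textbf{Step 3.} \emph{After rescaling, a subsequence of the $H_j$ converges on $U$ to a $\sigma$-flat metric with negligible poles.}

Put $k_j=K^{-1}H_j$. Let $v_j$ be one of $\log\tr k_j$, $\log\tr k_j^{-1}$ and $u_{H_j}$. By \eqref{logtrace}, used also with the two metrics exchanged,
\begin{equation}\label{sub}
(dd^cv_j+C\omega+|\lambda_j|\eta_j)\wedge\Gamma_j\ge0\quad\text{on }X_j .
\end{equation}
Since $\int dd^cv_j\wedge\Gamma_j=0$, the measures $dd^cv_j\wedge\Gamma_j$ have bounded total variation.

Fix a ball $\mathbb B\Subset U$. We claim that if $v_j\le C$ on at least half of $\mathbb B$, by volume, then the $v_j$ are locally uniformly bounded above on $U$. We may take $C=0$. Let $v_j^M=\min(\max(v_j,0),M)$. Integration by parts on $X_j$ gives $\int dv_j^M\wedge d^cv_j^M\wedge\Gamma_j\le CM$. Let $V\Subset U$ be a smooth connected domain containing $\mathbb B$. The Poincar\'e inequality gives $\|v_j^M\|^2_{L^2(V)}\le C_VM$, and so
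\[
\operatorname{Vol}(V\cap\{v_j\ge M\})\le C_V/M .
\]
Thus $\max(v_j,0)^{1/2}$ is bounded in $L^1(V)$. The claim follows from \eqref{sub} and the local maximum principle \cite[Theorem 9.20]{GT}, which holds for every positive exponent.

Rescale $H_j$ so that the median of $\log\tr k_j$ on $\mathbb B$ is $0$. Then the $k_j$ are locally uniformly bounded above. For $\epsilon>0$ put
\[
P_{j,\epsilon}=(1+k_j/\epsilon)^{-1},\qquad A_{j,\epsilon}=P_{j,\epsilon}^{-1/2}(D''P_{j,\epsilon})(1-P_{j,\epsilon})^{-1/2}.
\]
With $P=P_{j,\epsilon}$ we have $k_j^{-1}D'_Kk_j=-(1-P)^{-1}(D'_KP)P^{-1}$. Multiply \eqref{change} by $P$, take the trace, and integrate by parts against $\Gamma_j$. This gives
\[
e_j(P_{j,\epsilon},A_{j,\epsilon})=\int\tr(P_{j,\epsilon}\Theta_{H_j})\wedge\Gamma_j
=\lambda_j\int\tr P_{j,\epsilon}\;\eta_j\wedge\Gamma_j\longrightarrow0 .
\]
By (I) with $\epsilon=1$, the $k_j$ are bounded in $W^{1,2}_\loc$, and a subsequence converges almost everywhere to some $k\ge0$. The normalization ensures $k\ne0$. Again by (I), each $(1+k/\epsilon)^{-1}$ belongs to a pair with $e_\infty\ge0$. Letting $\epsilon\to0$ and using (I) once more, the same holds for the projection onto $\ker k$. By (II) and \eqref{gap}, this projection is zero.

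So $k$ is invertible almost everywhere, and the claim applies to $\log\tr k_j^{-1}$. Hence the $k_j^{\pm1}$ are locally uniformly bounded, and $k_j^{-1}D'_Kk_j\rightharpoonup k^{-1}D'_Kk$ in $L^2_\loc$. By \eqref{change}, \eqref{small} and Proposition \ref{reg}(1), $H=Kk$ is a smooth $\sigma$-flat metric on $U$.

Take $v_j=u_{H_j}$ in \eqref{sub}. These positive measures converge weakly on $U$ to $(dd^cu_H+C\omega)\wedge\Gamma_\infty$. Their total masses tend to $C\int_U\omega\wedge\Gamma_\infty$. Therefore $\int_Udd^cu_H\wedge\Gamma_\infty\le0$. On the other hand $u_H\ge0$, so $\int_Udd^cu_H\wedge\gamma_\infty\ge0$ by Proposition \ref{comp}(2). Since $t>0$, \eqref{flux} follows, and $H$ has negligible poles.

\medskip
\noindent\textbf{Step 4.} \emph{(a) implies (b).}

Let $E$ be semistable with $c_1^\sigma(E)\cdot\gamma=0$. If it is not stable, then on some modification it has a proper Higgs subbundle $S$ with $c_1^\sigma(S)\cdot\gamma=0$. Both $S$ and $E/S$ are semistable. By induction on the rank, there is a modification $\mu:Y\to X$ on which $E$ has a filtration by Higgs subbundles, whose quotients $Q_i$ are stable with $c_1^\sigma(Q_i)\cdot\gamma=0$. Step 2, applied on $Y$, gives
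\begin{equation}\label{ineq}
\ch_2^\sigma(E)\cdot\Omega=\sum_i\ch_2^\sigma(Q_i)\cdot\Omega\le0 ,
\end{equation}
and every term is nonpositive. Under (a) every term vanishes, and Step 3 gives (b).

\medskip
\noindent\textbf{Step 5.} \emph{The filtration descends to $W$.}

Let $\beta$ be a K\"ahler form on $Y$. By Proposition \ref{poles}, the metrics on the $Q_i$ are smooth outside a divisor $N\subset Y$, each component $N_l$ of which has $b_l>0$ for some $Q_i$. We claim that $\Sigma=\mu(N)\cap W$ has codimension at least three.

Otherwise some $\mu(N_l)$ meets $W$ and has dimension $\ge n-2$. Apply Proposition \ref{approx} on $X$ to $\alpha_1,\dots,\alpha_{n-2}$, with $U=W$. Let $N_l'$ be the strict transform of $N_l$ on any modification of $Y$. On a common modification with $X_j$, the pull-back of $N'_l$ is effective and contains the strict transform. Proposition \ref{approx}(1) and (3) therefore give
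\[
N_l'\cdot[\beta]\cdot\Omega\ge\int_{N_l\cap\mu^{-1}(W)}\beta\wedge\mu^*\Omega_\infty=:c>0 .
\]
So $B_m\cdot[\beta]\cdot\Omega\ge b_lc$ for all $m$, contradicting Proposition \ref{poles}(3).

The filtration defines a holomorphic map $f$ from $Y$ to the flag bundle of $E$ over $X$. Let $x\in W\setminus\Sigma$, and let $V$ be a positive-dimensional irreducible component of the connected fibre $\mu^{-1}(x)$. On $Y\setminus N$, the class $c_1(Q_i)$ is represented by a multiple of $\mu^*\sigma$. Hence $c_1(Q_i)\cdot[\beta]^{\dim V-1}\cdot V=0$ for all $i$. Some tensor product of powers of the $\det Q_i|_V$ is the pull-back of an ample line bundle on the flag manifold of $E_x$. So $f$ is constant on $V$. Thus $f$ descends, and $E|_{W\setminus\Sigma}$ is filtered by Higgs subbundles.

The quotients of this filtration carry $\sigma$-flat metrics wherever $\mu$ is an isomorphism, that is, outside a set of codimension two. By Proposition \ref{reg}(3) and Hartogs' theorem, they are the restrictions of Higgs bundles $\widetilde Q_i$ on $W$ with smooth $\sigma$-flat metrics.

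Let $\mathbb B\subset W$ be a small ball. Since $\Sigma$ has codimension $\ge3$, we have $H^1(\mathbb B\setminus\Sigma,\mathcal O)=0$ \cite{Sch}. So the filtration splits holomorphically on $\mathbb B\setminus\Sigma$. The resulting isomorphism $\bigoplus\widetilde Q_i\simeq E$ and its inverse extend to $\mathbb B$ by Hartogs' theorem. Hence the filtration extends over $W$ by subbundles, with quotients $\widetilde Q_i$. These subbundles are $\phi$-invariant by continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BG}]
For $\sigma\in c_1(E)/r$ we have $c_1^\sigma(E)=0$ and
\[
-2r\ch_2^\sigma(E)=2rc_2(E)-(r-1)c_1(E)^2 .
\]
Apply \eqref{ineq} and Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nef}]
For nef classes, the positive products are the ordinary products. In particular they commute with pull-back.

(1) Assume (b), and use Proposition \ref{poles} on $Y$, with a K\"ahler form $\beta$. The projection formula gives
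\[
b_lZ_l\cdot[\beta]\cdot\Omega\le B_m\cdot[\beta]\cdot\Omega\to0 .
\]
So $Z_l\cdot[\beta]\cdot\Omega=0$ whenever $b_l>0$. For every real $(1,1)$-class $\xi$, the classes $C[\beta]\pm\xi$ are K\"ahler for large $C$. Hence $Z_l\cdot\xi\cdot\Omega=0$ for all $\xi$, that is, $[Z_l]\Omega=0$. Let $N$ be the sum of these divisors over all the quotients. The growth bound is Proposition \ref{poles}(1). For the converse, take $B$ to be a multiple of $N$ in the definition of negligible poles.

(2) The sheaf $\mathcal E$ is locally free outside a set $\Sigma_0$ of codimension $\ge3$. Choose a modification, isomorphic outside $\Sigma_0$, on which the pull-back of $\mathcal E$ modulo torsion is a Higgs bundle $E$. The classes $c_1(E)$ and $\ch_2(E)$ push forward to those of $\mathcal E$, because they agree outside $\Sigma_0$. By the projection formula, $E$ satisfies (a), and hence (b). Repeat Step 5 for the composite map to $X$, with $\Sigma\cup\Sigma_0$ in place of $\Sigma$. The isomorphism $\bigoplus\widetilde Q_i\simeq\mathcal E$ still extends over $\mathbb B$, since both sheaves are reflexive.
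\end{proof}

\end{document}
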